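\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{enumerate}
\usepackage[numbers,sort&compress]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Cpi}{\mathcal{C}_\pi}
\newcommand{\Wpi}{\mathcal{W}_\pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\title{Graphs with Given Degree Sequence and Minimal Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study the least spectral radius $\mu$ of a connected graph with an
  arbitrary prescribed degree sequence. We show that
  $\Lambda\leq\mu\leq\Lambda+\Delta/\Lambda+2$, where $\Delta$ is the
  maximum degree and $\Lambda$ is the value of a convex program. Moreover,
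  $\mu$ is asymptotic to $\max\{\Lambda,\sqrt\Delta\}$ whenever one of the
  two terms dominates the other. For every fixed $\eps>0$ and all degree
  sequences, a connected graph with spectral radius at most $(1+\eps)\mu$
  can be constructed in polynomial time. The exact problem is NP-hard even
  for trees. In particular, minimal trees have no efficiently verifiable
  characterization unless $\mathrm{NP}=\mathrm{coNP}$.
  \\[1ex]
  \emph{Keywords:}
  adjacency matrix, spectral radius, degree sequence, tree,
  convex relaxation, approximation scheme, NP-completeness
\end{abstract}


\section{Introduction}

All graphs in this paper are finite and simple. We write $A(G)$ for the
adjacency matrix of a graph $G$ and $\lambda(M)$ for the largest eigenvalue
of a symmetric matrix $M$. The number $\lambda(G)=\lambda(A(G))$ is the
\emph{spectral radius} of $G$. If $M$ is nonnegative and irreducible, then
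$\lambda(M)$ is a simple eigenvalue and has a positive unit eigenvector, the
\emph{Perron vector}; see \citep{HJ}.

B{\i}y{\i}ko\u{g}lu and Leydold \citep{BL} proved that the tree of largest
spectral radius with a given degree sequence is unique and is produced by
breadth-first search. They also raised the problem of the \emph{smallest}
spectral radius, and showed that the reversed construction fails. When all
non-pendant vertices have the same degree, the minimal tree is a caterpillar,
as shown by Belardo, Li Marzi and Simi\'c \citep{BLS}. For other sequences an
exhaustive search on up to 20 vertices revealed no general pattern
\citep{BL2}; see also the survey \citep{Zhang}.

For general graphs the classical lower bound is the root mean square of the
degrees \citep{Hof}. The effect of degree-preserving rewiring on the spectral
radius has been studied in network science \citep{VM}. The work closest to
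ours is that of Ben-Shimon, Eisner and Hoory \citep{BEH}. They relax the
problem to nonnegative symmetric matrices with given row sums, solve the
relaxation for sequences with two distinct degrees, and determine when a
graph attains its value in that case.

Our aim is to treat all degree sequences. We bound the gap between the true
minimum and a relaxation of this kind. This determines the minimum up to an
additive constant when the maximum degree is comparable to the average
degree, and asymptotically outside one critical range. A finer relaxation
covers that range as well, and leads to a polynomial-time approximation
scheme without any assumption on the degrees. Finally we show that some error
is unavoidable unless $\mathrm{P}=\mathrm{NP}$, even for trees. This accounts
for the missing pattern in \citep{BL2}.

Section~\ref{sec:results} contains the statements. They are proved in
Section~\ref{sec:proofs}, where we rearrange graphs while controlling the
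spectral radius by the edge labelings of Lu and Man \citep{LM}.
Section~\ref{sec:remarks} gives an example in the critical range and some
open questions.


\section{Degree Sequences and Smallest Spectral Radius}
\label{sec:results}

Let $V=\{v_0,\ldots,v_{n-1}\}$ with $n\geq2$, and let
$\pi=(d_0,\ldots,d_{n-1})$ be a non-increasing sequence. We put
$d(v_i)=d_i$, $\Delta=d_0$ and $2m=\sum_i d_i$. A \emph{realization} of $\pi$
is a graph on $V$ in which every vertex $v$ has degree $d(v)$. We always
assume that the class $\Cpi$ of connected realizations is not empty, and
define
\[
  \mu=\mu(\pi)=\min\{\lambda(G)\colon G\in\Cpi\}\,.
\]
If $m=n-1$, then $\Cpi$ consists of trees and $\pi$ is called a \emph{tree
sequence}.

\begin{definition}[Weighted realization]
  A \emph{weighted graph} is a symmetric matrix $W$ with zero diagonal and
  entries $W(uv)\in[0,1]$. Its \emph{degrees} are its row sums. Let $\Wpi$ be
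  the polytope of weighted graphs on $V$ with degrees $d(v)$, and let
  \[
    \Lambda=\Lambda(\pi)=\min\{\lambda(W)\colon W\in\Wpi\}\,.
  \]
\end{definition}

Since $\lambda$ is convex, this is a convex (in fact, semidefinite) program.
Applying $W$ to the all-ones vector gives
\begin{equation}
  \label{eq:rms}
  \Lambda\geq\Bigl(\frac1n\sum_i d_i^2\Bigr)^{1/2}\geq\frac{2m}{n}\geq1\,.
\end{equation}

\begin{thm}
  \label{thm:bounds}
  For every degree sequence $\pi$,
  \[
    \max\bigl\{\Lambda,\sqrt\Delta\bigr\}\;\leq\;\mu\;\leq\;
    \min\Bigl\{\Lambda+\frac\Delta\Lambda+2,\;\sqrt\Delta+3\Lambda+4\Bigr\}\,.
  \]
\end{thm}

\begin{cor}
  \label{cor:asymptotic}
  Let $\Lambda^*=\max\{\Lambda,\sqrt\Delta\}$.
  \begin{enumerate}[(i)]
  \item We always have $\Lambda^*\leq\mu\leq\frac52\Lambda^*+4$.
  \item If $\Delta$ is at most $c$ times the average degree, then
    $\Lambda\leq\mu\leq\Lambda+c+2$.
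  \item If $\Lambda/\sqrt\Delta$ tends to $0$ or to $\infty$ along a family
    of degree sequences, then $\mu/\Lambda^*\to1$.
  \end{enumerate}
\end{cor}
\begin{proof}
  For (i) and (iii) use the first upper bound if $\Lambda\geq\sqrt\Delta/2$
  and the second one otherwise; in (iii) we have $\Lambda^*\to\infty$ because
  $\Lambda,\Delta\geq1$. Statement (ii) follows from the first upper bound
  and \eqref{eq:rms}.
\end{proof}

The number $\Lambda$ has a dual description. Call a nonnegative unit vector
$f$ on $V$ \emph{monotone} if $d(u)\geq d(v)$ implies $f(u)\geq f(v)$. Let
$w_1,\ldots,w_{2m}$ be the list that consists of $d_0$ copies of $v_0$,
followed by $d_1$ copies of $v_1$, and so on.

\begin{thm}
  \label{thm:dual}
  For every degree sequence $\pi$,
  \[
    \Lambda=\max_{f\text{ monotone}}\;\min_{W\in\Wpi}\langle Wf,f\rangle
    \;\geq\;\max_{f\text{ monotone}}\;\sum_{i=1}^{2m}f(w_i)\,f(w_{2m+1-i})\,.
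  \]
  Equality holds if each value in $\pi$ occurs more than $\Delta$ times.
\end{thm}

In the last case $\Lambda$ is thus governed by the pairing of largest with
smallest degrees, which is familiar from the study of disassortative networks
\citep{HOS}.

When $\Lambda$ and $\sqrt\Delta$ have the same order of magnitude, the ratio
$\mu/\Lambda^*$ can stay bounded away from $1$; see
Section~\ref{sec:remarks}. The next theorem has no such exception. Running
times are measured in terms of $n$.

\begin{thm}
  \label{thm:scheme}
  \begin{enumerate}[(a)]
  \item There are an absolute constant $C$ and a polynomial-time algorithm
    that finds, for every $\pi$, a graph $G\in\Cpi$ with
    $\lambda(G)\leq\mu+C\mu^{19/20}$.
  \item For every fixed $\eps>0$ there is a polynomial-time algorithm that
    finds, for every $\pi$, a graph $G\in\Cpi$ with
    $\lambda(G)\leq(1+\eps)\mu$.
  \end{enumerate}
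\end{thm}

The tree of largest spectral radius in $\Cpi$ can be built in linear time
\citep{BL}. The smallest spectral radius behaves quite differently.

\begin{thm}
  \label{thm:hard}
  Given a tree sequence $\pi$ and an integer $q$, it is NP-complete to decide
  whether $\mu(\pi)<q$. It is NP-hard to find a tree $G\in\Cpi$ with
  $\lambda(G)<\mu(\pi)+1/n$.
\end{thm}

Hence the running time in Theorem~\ref{thm:scheme}(b) cannot be polynomial in
both $n$ and $1/\eps$ unless $\mathrm{P}=\mathrm{NP}$. Furthermore, suppose
that the minimal trees were characterized by a condition that can be
verified in polynomial time, possibly with the help of a certificate. Then a
minimal tree would certify the inequality $\mu(\pi)\geq q$ whenever it holds,
and we would have $\mathrm{NP}=\mathrm{coNP}$.


\section{Proof of the Theorems}
\label{sec:proofs}

We identify a graph with its adjacency matrix. A \emph{labeling} of a
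weighted graph $W$ assigns to every pair $uv$ of positive weight two positive
numbers, the label $t(u,v)$ \emph{at $u$} and the label $t(v,u)$ \emph{at
$v$}, such that
\[
  t(u,v)\,t(v,u)\geq1\,.
\]
The \emph{load} of $u$ is $\sum_v W(uv)\,t(u,v)$. An edge has \emph{unit
labels} if both of its labels are $1$. The following is the graph case of
the method of Lu and Man, in a different scaling.

\begin{prop}[\citep{LM}]
  \label{prop:labels}
  If a graph $G$ has a labeling with all loads at most $L$, then
  $\lambda(G)\leq L$. Conversely, $G$ has a labeling with all loads at most
  $\lambda(G)$ and $t(u,v)\,t(v,u)=1$ on every edge.
\end{prop}
\begin{proof}
  For the first statement sum the inequality
  $2f(u)f(v)\leq t(u,v)f(u)^2+t(v,u)f(v)^2$ over all edges. For the second
  put $t(u,v)=f(v)/f(u)$, where $f$ is the Perron vector of the component
  containing $uv$.
\end{proof}

We need three operations, which we call \emph{connecting}, \emph{completing}
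and \emph{rounding}. For rational data each of them takes polynomial time.

\begin{lem}[Connecting]
  \label{lem:connect}
  From a labeled realization of $\pi$ with loads at most $L$ one can
  construct a labeled connected realization with loads at most $L+1$.
\end{lem}
\begin{proof}
  Since $\Cpi$ is not empty, there are no isolated vertices and $m\geq n-1$.
  In particular, every disconnected realization contains a cycle.

  Suppose that $k\geq2$ components contain cycles. Choose an edge $a_ib_i$ on
  a cycle in each of them, and replace these edges by the edges $b_ia_{i+1}$
  (indices modulo $k$) with unit labels. This merges the $k$ components and
  raises their loads by at most $1$.

  Now all components but one are trees, whose loads are still at most $L$. We
  attach these trees one at a time. Choose an edge $ab$ on a cycle of the
  main component, named so that $t(a,b)\geq1$. Let $x$ be a leaf of the tree
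  and $y$ its neighbor. Replace $ab$ and $xy$ by $xb$ and $ay$. Put
  $t(x,b)=t(a,b)$ and $t(b,x)=t(b,a)$, and give unit labels to $ay$. The two
  components are merged. The loads of $a$ and $b$ do not increase, the load
  of $x$ is $t(a,b)\leq L+1$, and the load of $y$ is at most $L+1$.
\end{proof}

A \emph{partial realization} is a graph $H$ on $V$ with $d_H(v)\leq d(v)$ for
all $v$. We call $d(v)-d_H(v)$ the \emph{deficiency} of $v$.

\begin{lem}[Completing]
  \label{lem:complete}
  From a labeled partial realization $H$ with loads at most $L$ and total
  deficiency $F$ one can construct a labeled realization with loads at most
  $L+F$.
\end{lem}
\begin{proof}
  Let $F>0$ and construct any realization $G_0$, e.g., as in \citep{Hak}.
  Color the edges of $G_0$ not in $H$ red, and those of $H$ not in $G_0$
  blue. At every vertex the red degree exceeds the blue degree by the
  deficiency. Start at a deficient vertex with a red edge, and follow unused
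  edges of alternating colors as long as possible. The trail ends with a red
  edge at a deficient vertex. If this is the initial vertex, its deficiency
  is at least $2$.

  Whenever a vertex occurs at two positions of equal parity, cut out the part
  between them. In the resulting alternating trail each vertex occurs at most
  twice, and so meets at most two red edges. Delete the blue edges of the
  trail from $H$ and insert the red ones with unit labels. The total
  deficiency drops by $2$ and the loads rise by at most $2$. Repeat.
\end{proof}

A pair $uv$ is \emph{fractional} in $W$ if $0<W(uv)<1$. The next lemma
combines the sorting idea of Shmoys and Tardos \citep{ST} with the pairing of
odd cycles used by Fulkerson, Hoffman and McAndrew \citep{FHM}.

\begin{lem}[Rounding]
  \label{lem:round}
  Let $W$ be a labeled weighted graph whose degrees are integers with even
  sum. One can construct a graph $G$ with the same degrees and a matching $M$
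  in $G$ such that all edges of $G-M$ have positive weight in $W$, and such
  that the following holds for every vertex $u$.
  \begin{enumerate}[(i)]
  \item The load of $u$ in $G-M$ exceeds its load in $W$ by at most the
    largest difference $t(u,v)-t(u,v')$ over fractional pairs $uv$, $uv'$
    (which is taken to be $0$ if there are none).
  \item Among the edges of $G-M$ at $u$ that are fractional in $W$, if there
    are any, omit one with largest label at $u$. Then the remaining load of
    $u$ is at most its load in $W$.
  \end{enumerate}
\end{lem}
\begin{proof}
  At each vertex $u$ list the fractional pairs by non-increasing label at
  $u$. We write $W(I)$ for the total weight of a set $I$ of pairs. We shall
  ensure that
  \begin{equation}
    \label{eq:prefix}
    |I\cap E(G-M)|\leq\lceil W(I)\rceil
    \quad\text{for every initial segment $I$ of every list.}
  \end{equation}
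  This suffices. Indeed, let $t_1\geq\dots\geq t_k$ be the labels in the list
  of $u$, and let $s_i=|I\cap E(G-M)|-W(I)$ for the segment $I$ of length
  $i$. The load of $u$ rises by at most
  \[
    \sum_{i<k}s_i(t_i-t_{i+1})+s_kt_k\,.
  \]
  Here $s_i\leq1$, and $s_k\leq0$ as the whole list has integer weight. This
  gives (i). Omitting the first edge of $G-M$ in the list makes all $s_i$
  nonpositive, which gives (ii).

  Consider the polytope of weighted graphs $W'$ that have the same degrees as
  $W$, agree with $W$ on its entries $0$ and $1$, and satisfy
  $W'(I)\leq\lceil W(I)\rceil$ for all initial segments $I$. It contains $W$.
  Let $W'$ be an extreme point and $E'$ its set of fractional pairs. Cut each
  list after every initial segment of integer $W'$-weight. This divides the
  pairs of $E'$ at each vertex into nonempty \emph{groups} of integer weight.
  Each group has at least two members and each pair of $E'$ lies in two
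  groups, so there are at most $|E'|$ groups.

  A nonzero function on $E'$ with sum zero on every group does not exist,
  since small multiples of it could be both added to and subtracted from $W'$
  within the polytope. Thus there are exactly $|E'|$ groups, each with two
  members and weight $1$. The groups, joined by the pairs of $E'$, form
  disjoint cycles. By the same argument all these cycles are odd. Hence
  $W'=1/2$ on $E'$. The total weight is an integer, so the number of cycles
  is even.

  In such a cycle we may choose any group as its \emph{base} and round
  alternately along the cycle. Every other group then receives exactly one
  edge, while the base receives no edge or two edges, as we wish.

  As long as two unrounded cycles have groups at a common vertex, take these
  groups as bases. Give no edge to the one that comes earlier in the list,
  and two edges to the other. This preserves all degrees. The cycles that
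  remain are pairwise vertex-disjoint, and we arrange them in pairs. For each
  pair choose bases, say at $z$ and $z'$. The pair $zz'$ belongs to none of
  the remaining cycles, so its current value is $0$ or $1$. If it is $0$,
  give no edge to either base, insert $zz'$, and put $zz'$ into $M$. If it is
  $1$, give two edges to each base, delete $zz'$, and put one edge of each
  base into $M$. Again the degrees are preserved, and $M$ is a matching.

  In $G-M$ every group has at most one edge, except for some bases with two
  edges. Each of those is preceded in its list by its own base with no edge.
  An initial segment $I$ splits at most one group. Therefore it contains at
  most $\lceil W'(I)\rceil$ edges of $G-M$, and \eqref{eq:prefix} follows.
\end{proof}

For an arbitrary weighted graph the error in Lemma~\ref{lem:round}(i) may be
very large. The key fact, part (iv) of the next lemma, is that it is small at
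an optimum. To obtain a positive eigenvector we perturb by the all-ones
matrix $J$. Similar first-order conditions are used in \citep{BEH}.

\begin{lem}
  \label{lem:optimal}
  Let $\eps>0$ and let $W$ minimize $\lambda(W+\eps J)$ over $\Wpi$. Let
  $\ell$ be the minimum and $f$ the Perron vector of $W+\eps J$. Then
  $\Lambda\leq\ell\leq\Lambda+\eps n$, and the following holds.
  \begin{enumerate}[(i)]
  \item $\langle W'f,f\rangle\geq\langle Wf,f\rangle\geq\Lambda-\eps n$ for
    all $W'\in\Wpi$.
  \item If $(a,b,x,y)$ are distinct vertices with $W(ab),W(xy)>0$ and
    $W(ax),W(by)<1$, then $(f(a)-f(y))(f(x)-f(b))\geq0$.
  \item The vector $f$ is monotone.
  \item If $uv$ and $uv'$ are fractional, then
    $f(v)-f(v')\leq(\Delta/\ell)\,f(u)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The bounds on $\ell$ hold because $J$ has eigenvalues $0$ and $n$. The
  derivative of the simple eigenvalue $\ell$ in the direction $W'-W$ is
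  $\langle(W'-W)f,f\rangle$, and it is nonnegative. Also
  $\langle Wf,f\rangle\geq\ell-\eps n$. This proves (i). For (ii) apply (i)
  after moving a small amount of weight from $ab$ and $xy$ to $ax$ and $by$.

  Subtracting the eigenvalue equations at two vertices $v$ and $v'$ yields
  \begin{equation}
    \label{eq:difference}
    \bigl(\ell+W(vv')\bigr)\bigl(f(v)-f(v')\bigr)
    =\sum_{w\neq v,v'}\delta(w)f(w)\,,
  \end{equation}
  where $\delta(w)=W(vw)-W(v'w)$. Assume $f(v)>f(v')$.

  If $\delta(w)>0>\delta(w')$, then (ii) for $(v,w,w',v')$ gives
  $f(w)\leq f(w')$. Suppose that $d(v)\leq d(v')$. Then
  $\sum_w\delta(w)\leq0$, so the right-hand side of \eqref{eq:difference} is
  nonpositive. This contradiction proves (iii).

  Now let $uv$ and $uv'$ be fractional. If $\delta(w)>0$ and $w\neq u$, then
  (ii) for $(v,w,u,v')$ gives $f(w)\leq f(u)$. Hence the right-hand side of
  \eqref{eq:difference} is at most $d(v)f(u)$, which proves (iv).
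\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
  Every realization belongs to $\Wpi$ and contains the star $K_{1,\Delta}$.
  This gives the lower bound.

  Take $W$, $\ell$ and $f$ from Lemma~\ref{lem:optimal}, and put
  $t(u,v)=f(v)/f(u)$. All loads in $W$ are at most $\ell$. Let $G$ and $M$ be
  given by Lemma~\ref{lem:round}. By Lemmas~\ref{lem:round}(i) and
  \ref{lem:optimal}(iv), the loads in $G-M$ are at most $\ell+\Delta/\ell$.
  We give unit labels to $M$ and apply Lemma~\ref{lem:connect}. Then
  $\mu\leq\ell+\Delta/\ell+2$ by Proposition~\ref{prop:labels}, and the first
  upper bound follows as $\eps\to0$.

  For the second bound consider, at each vertex $u$, the edge $uv$ omitted in
  Lemma~\ref{lem:round}(ii). If it exists and $f(v)>f(u)$, we call $v$ the
  \emph{parent} of $u$ and $u$ a \emph{child} of $v$. Let $T$ be the set of
  edges between children and parents. In all other cases the omitted edge, if
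  there is one, has label at most $1$ at $u$. So the loads in $G-M-T$ are at
  most $\ell+1$.

  Call a vertex \emph{heavy} if it has more than $\ell^2$ children, and let
  $X$ be the set of heavy vertices that have a parent. We claim that
  $|X|\leq\ell+1$. Let $u,u'\in X$ be distinct with $f(u')\leq f(u)$, and let
  $v$ be the parent of $u$. Row $v$ of $W$ has at most $\ell^2$ entries equal
  to $1$, because its Euclidean norm is at most $\lambda(W)\leq\ell$. Hence
  $u'$ has a child $w$ with $W(vw)<1$, and
  \[
    f(w)<f(u')\leq f(u)<f(v)\,.
  \]
  If $W(uu')<1$, then $(v,u,w,u')$ violates Lemma~\ref{lem:optimal}(ii). Thus
  all pairs in $X$ have weight $1$, and $|X|-1\leq\lambda(W)\leq\ell$.

  We relabel $T$. On the edge from a child $u$ to its parent $v$ put
  \[
    t(u,v)=\frac1{t(v,u)}=
    \begin{cases}
      \ell & \text{if $v$ is not heavy,}\\
      \sqrt\Delta & \text{if $v$ is heavy and $u$ is not,}\\
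      1 & \text{if both are heavy.}
    \end{cases}
  \]
  In $T$, a vertex that is not heavy has load at most
  $\max\{\ell,\sqrt\Delta\}+\ell$. A heavy vertex has load at most
  $\ell+\sqrt\Delta+|X|$. Both numbers are at most $\sqrt\Delta+2\ell+1$. So
  the loads in $G-M$ are at most $\sqrt\Delta+3\ell+2$, and we finish as
  before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
  Every unit vector $f$ satisfies $\min_W\langle Wf,f\rangle\leq\Lambda$. Let
  $f^*$ be a limit point, as $\eps\to0$, of the vectors in
  Lemma~\ref{lem:optimal}. By parts (i) and (iii), $f^*$ is monotone and
  $\langle Wf^*,f^*\rangle\geq\Lambda$ for all $W\in\Wpi$. This proves the
  equation.

  For $W\in\Wpi$ the matrix $P_{ij}=W(w_iw_j)/(d(w_i)d(w_j))$ of order $2m$
  is doubly stochastic, and
  $\langle Wf,f\rangle=\sum_{i,j}P_{ij}f(w_i)f(w_j)$. By Birkhoff's theorem
  $P$ is a convex combination of permutation matrices. The asserted
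  inequality thus follows from the rearrangement inequality.

  Now let every class of vertices of equal degree have more than $\Delta$
  members. For classes $X$ and $Y$ let $e_{XY}$ count the indices $i$ with
  $w_i\in X$ and $w_{2m+1-i}\in Y$. For distinct $u\in X$ and $v\in Y$ put
  \[
    W(uv)=\frac{e_{XY}}{|X|\,|Y|}\quad\text{if $X\neq Y$,}\qquad
    W(uv)=\frac{e_{XX}}{|X|\,(|X|-1)}\quad\text{if $X=Y$.}
  \]
  This matrix has row sums $d(u)$, and $e_{XY}=e_{YX}\leq\Delta|X|$. Hence
  $W\in\Wpi$. As $f^*$ is constant on each class, we obtain
  $\Lambda\leq\langle Wf^*,f^*\rangle=\sum_if^*(w_i)f^*(w_{2m+1-i})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}(a)]
  We may assume that $\Delta$ exceeds a large absolute constant, since
  otherwise any member of $\Cpi$ will do. Let $\ell$ be an integer with
  $\sqrt\Delta\leq\ell\leq\Delta$, and put $p=\lceil\ell^{1/20}\rceil$. Then
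  $p$ is large, $p^{19}\leq\ell\leq p^{20}$ and $\Delta\leq p^{40}$. All
  implied constants below are absolute.

  We set up a linear program that is feasible if $\ell\geq\mu$. Whenever it
  is feasible, we construct a labeled partial realization with
  \begin{equation}
    \label{eq:goal}
    \text{loads at most $\ell+O(p^{19})$ and total deficiency $O(p^{18})$.}
  \end{equation}
  The least $\ell$ with a feasible program is at most $\lceil\mu\rceil$, so
  Lemmas~\ref{lem:complete} and \ref{lem:connect} then prove the statement.
  The use of patterns and of basic solutions in the first two steps is
  borrowed from packing and scheduling \citep{GG,LST}.

  \step{Step 1: The linear program.}
  Let $K=O(p\log p)$ be the least integer with $(1+1/p)^K\geq\ell$. For each
  \emph{index} $j\in\{-K,\ldots,K\}$ let $t_j$ be $(1+1/p)^j$ rounded up to a
  multiple of $\ell^{-2}$. Then $t_jt_{-j}\geq1$. Put $L=\ell+5p^{19}$, and
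  let $R$ consist of the $\min\{n,p^{38}\}$ vertices of largest degree. An
  edge is \emph{admissibly labeled} if its labels are $t_j$ and $t_{-j}$ for
  some $j$, and any label at a vertex of $R$ is at most $p^{19}$.

  A \emph{pattern} of a vertex $u\notin R$ consists of admissibly labeled
  edges from $u$ to distinct vertices of $R$, and of some number of
  \emph{half-edges} of each index $j$. A half-edge of index $j$ has label
  $t_j$ at $u$, and its other end is not specified. We require that there are
  $d(u)$ edges and half-edges altogether, and that their labels at $u$ sum to
  at most $L$.

  The variables of the program are probability distributions. There is one on
  the patterns of each $u\notin R$. For each pair in $R$ there is one on the
  possibilities that the pair is a non-edge or an edge with specified
  admissible labels. The constraints are:
  \begin{enumerate}[(P1)]
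  \item each $a\in R$ has expected degree $d(a)$ and expected load at most
    $L$;
  \item for $j=1,\ldots,K$ the expected total numbers of half-edges of
    indices $j$ and $-j$ are equal.
  \end{enumerate}

  Suppose $\mu\leq\ell$. Label an optimal graph as in the second part of
  Proposition~\ref{prop:labels}. The labels of each edge have the form
  $(1+1/p)^{\pm x}$ with $0\leq x\leq K$. Replace them by
  $t_{\pm\lfloor x\rfloor}$. The loads are then at most $(1+1/p)\ell+1$. If a
  label at a vertex of $R$ exceeds $p^{19}$, lower it to the largest
  $t_j\leq p^{19}$, and raise the opposite label to $t_{-j}\leq3p^{-19}$.
  This adds at most $3p^{-19}|R|\leq3p^{19}$ to any load. Cutting the edges
  outside $R$ into half-edges gives a feasible solution.

  The program can be solved in polynomial time. To see this, go through the
  vertices of $R$ and then through the indices, and record the number and the
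  label sum of the edges and half-edges chosen so far at $u$. This represents
  the patterns of $u$ as the source--sink paths of an acyclic digraph of
  polynomial size. Distributions on patterns give unit flows, and (P1) and
  (P2) are linear in the flow values. Conversely, a unit flow decomposes into
  polynomially many paths.

  \step{Step 2: Rounding.}
  Take a feasible solution of polynomial support. Fix the distributions of
  the pairs in $R$, and pass to a basic solution in the pattern variables of
  this support. Apart from nonnegativity there are $(n-|R|)+2|R|+K$
  constraints. Hence the set $R'$ of vertices that use more than one pattern
  has size at most $2|R|+K=O(p^{38})$. Every vertex outside $R\cup R'$
  receives the edges and half-edges of its only pattern.

  On $R\cup R'$ let $W(uv)$ be the probability that $uv$ is an edge; this is
  $0$ for $u,v\in R'$. As labels take the conditional expectations of the
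  labels, given that the edge is present. By the Cauchy--Schwarz inequality
  this is a labeling. Replace each label above $p^{19}$ by $p^{19}$, and its
  opposite label by $p^{-19}$. The loads rise by $O(p^{19})$.

  The degrees in $W$ of the vertices of $R$ are integers. Let $s_u$ be the
  degree of $u\in R'$. Add three auxiliary vertices $z,z',z''$ and the
  following weights, with unit labels:
  \begin{gather*}
    W(uz)=\lceil s_u\rceil-s_u\quad(u\in R'),\\
    W(zz')=W(zz'')=\alpha,\qquad W(z'z'')=1-\alpha\,.
  \end{gather*}
  Choose $\alpha\in[0,1]$ so that the sum of all degrees is an even integer.
  Then every degree is an integer. Apply Lemma~\ref{lem:round}, give unit
  labels to $M$, and delete the auxiliary vertices. The loads rise by
  $O(p^{19})$. The deletion removes at most three edges from $R$ in total,
  since such edges belong to $M$. Each $u\in R'$ keeps between
  $\lceil s_u\rceil-3$ and $\lceil s_u\rceil$ edges. Finally give each
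  $u\in R'$ its expected number of half-edges of each index, rounded down.

  We now have a partial realization with additional half-edges, and it has
  the following properties.
  \begin{itemize}
  \item All loads, including the labels of half-edges, are at most a number
    $L'=\ell+O(p^{19})$.
  \item The total deficiency in $R$ is at most $3$.
  \item At $u\notin R$ the number of edges and half-edges is at most $d(u)$.
    It equals $d(u)$ if $u\notin R'$, and is $d(u)-O(K)$ if $u\in R'$.
  \item The numbers of half-edges of indices $j$ and $-j$ differ by at most
    $|R'|$.
  \end{itemize}

  Let $D$ be the largest value of $d(u)$ outside $R$, with $D=0$ if $R=V$.
  Suppose first that $D\leq p^9$. Discard the half-edges, and join
  non-adjacent deficient vertices outside $R$ by edges with unit labels as
  long as possible. The loads rise by at most $D$. The vertices outside $R$
  that are still deficient form a clique, so there are at most $D$ of them.
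  The total deficiency is at most $D^2+3$, and \eqref{eq:goal} holds. From
  now on let $D>p^9$. Then $|R|=p^{38}$, and $d(a)\geq D$ for all $a\in R$.

  \step{Step 3: Pairing the half-edges.}
  As long as possible, combine two half-edges of opposite indices at distinct
  non-adjacent vertices into an edge. Let $H$ be the resulting graph, so that
  $\lambda(H)\leq L'$. Let $h_j$ be the number of unused half-edges of index
  $j$, and $X_j$ the set of their vertices. Every vertex of $X_j$ is equal or
  adjacent to every vertex of $X_{-j}$. Therefore
  \[
    |X_j|\,|X_{-j}|
    \leq\bigl\langle(A(H)+I)\mathbf 1_{X_j},\mathbf 1_{X_{-j}}\bigr\rangle
    \leq(L'+1)\sqrt{|X_j|\,|X_{-j}|}\,.
  \]
  Since $h_j\leq|X_j|L'/t_j$, it follows that $h_jh_{-j}\leq L'^2(L'+1)^2$.
  Together with $|h_j-h_{-j}|\leq|R'|$ this gives $h_j=O(p^{40})$. We discard
  the unused half-edges. The total deficiency is $O(p^{41}\log p)$.

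  Let $S$ be the set of vertices with deficiency above $p^{38}$. Then
  $S\cap R=\emptyset$ and $|S|=O(p^3\log p)$. Delete all edges that meet $S$.
  The total deficiency becomes
  \[
    F=O(p^{43}\log p)\,.
  \]
  Each vertex of $R$ has deficiency at most $3+|S|\leq p^8$. Each vertex
  outside $S$ has deficiency at most $\varphi=\min\{D,2p^{38}\}$.

  Call $u$ \emph{eligible} if $d(u)\leq p^2D$. All vertices outside $R$ are
  eligible. If $S\neq\emptyset$, then $D>p^{38}$ and every vertex is
  eligible. In either case the vertices that are not eligible have total
  deficiency at most $3$.

  \step{Step 4: Removing the deficiency.}
  For each $a\in R$ select $\lceil D/p\rceil$ edges $aw$ with smallest labels
  at $a$. We call $(a,w)$ an \emph{arc} with tail $a$ and head $w$. No arc
  meets $S$. As $a$ has at least $D-D/p$ edges, every arc satisfies
  \[
    t(a,w)\leq\tau=\frac{L'}{(1-2/p)D}\,.
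  \]
  Then $t(w,a)\geq1/\tau$. So each vertex is the head of at most
  $L'\tau=O(p^{40}/D)$ arcs.

  While the eligible vertices have total deficiency at least $2$, we perform
  the following move. Take deficient eligible vertices $u$ and $u'$, where
  $u=u'$ is allowed if its deficiency is at least $2$. Choose two arcs
  $(a,w)$ and $(a',w')$, and
  \[
    \text{replace $aw$ and $a'w'$ by $uw$, $u'w'$ and $aa'$.}
  \]
  This removes one unit of deficiency at $u$ and one at $u'$, and changes no
  other degree. There are at most $F/2$ moves. Over all moves we use each
  vertex at most $p^{19}$ times as a tail, and at most
  $\beta=\lceil p^{38}/D\rceil$ times as a head. Note that
  $\beta\varphi\leq2p^{38}$.

  The edge $aa'$ gets unit labels. If $u\in S$, then $uw$ inherits the labels
  of $aw$, with $u$ in place of $a$. If $u\notin S$, we put
  $t(u,w)=p^{19}/\varphi$ and $t(w,u)=\varphi/p^{19}$. The edge $u'w'$ is
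  treated in the same way. A vertex of $S$ then has load at most
  $D\tau=\ell+O(p^{19})$. Any other vertex gains at most $p^{19}$ as a tail,
  at most $\beta\varphi/p^{19}\leq2p^{19}$ as a head, and at most $p^{19}$ as
  a deficient vertex. So all loads are at most $\ell+O(p^{19})$ at every
  stage.

  It remains to show that suitable arcs always exist. Call an arc
  \emph{blocked} if its edge has been removed in an earlier move, if its head
  is equal or adjacent to $u$ or $u'$, or if its head has been used $\beta$
  times. The number of blocked arcs is at most
  \[
    2F+\Bigl(2(p^2D+1)+\frac F\beta\Bigr)\cdot O\Bigl(\frac{p^{40}}D\Bigr)
    =O(p^{45}\log p)\,.
  \]
  Every vertex of $R$ is the tail of more than $p^8$ arcs. Hence only
  $O(p^{37}\log p)$ of these vertices have fewer than two unblocked arcs. At
  most $F/p^{19}=O(p^{24}\log p)$ have been used $p^{19}$ times as a tail.
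  After excluding both kinds, as well as $u$ and $u'$, at least $p^{38}/2$
  vertices of $R$ remain. They do not form a clique, because the current
  spectral radius is $O(p^{20})$. Choose two non-adjacent ones, $a$ and $a'$,
  and unblocked arcs $(a,w)$ and $(a',w')$ with $w\neq w'$. Then $aw$ and
  $a'w'$ are distinct edges, while $uw$, $u'w'$ and $aa'$ are three distinct
  non-edges. So the move is possible.

  At the end the total deficiency is at most $4$, and \eqref{eq:goal} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}(b)]
  If $\Delta\geq(C/\eps)^{40}$, then part (a) suffices, since
  $\mu\geq\sqrt\Delta$. So let $\Delta$ be bounded in terms of $\eps$, and
  put $N=\lceil\Delta/\eps\rceil$. We use only labels that are multiples of
  $1/N$ in $(0,\Delta]$. Rounding up the labels of
  Proposition~\ref{prop:labels} shows that an optimal graph has such a
  labeling with loads at most $\mu+\eps\leq(1+\eps)\mu$. There are boundedly
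  many possible loads. Hence it is enough to find, for given $L$, a member of
  $\Cpi$ with such a labeling and loads at most $L$, if one exists.

  Every realization has a coloring with $\Delta^2+1$ colors in which the
  neighbors of each vertex have distinct colors. The \emph{kind} of a
  half-edge is a quadruple $(c,c',t,t')$ with $tt'\geq1$, giving the colors
  and labels at its own end and at the other end. The opposite kind is
  $(c',c,t',t)$. A \emph{star} is a vertex of some color $c$ with at most
  $\Delta$ half-edges of kinds $(c,c',t,t')$, such that the colors $c'$ are
  distinct and the labels $t$ sum to at most $L$. The numbers of kinds and of
  stars are bounded.

  We add stars one at a time. Some half-edges of the new star are joined to
  open half-edges of the opposite kinds at earlier stars, and the others stay
  open. Every star but the first must be joined at least once. The graph
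  obtained is connected. It is also simple, because the half-edges of a star
  lead to distinct colors. Conversely, every connected graph that is colored
  and labeled as above arises in this way.

  Which steps are possible depends only on the number of vertices of each
  degree used so far and on the number of open half-edges of each kind. There
  are polynomially many such states. A search among them decides whether we
  can reach the state in which exactly the degrees of $\pi$ are used and no
  half-edge is open. If so, it produces the required graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
  We have $\lambda(G)<q$ if and only if $qI-A(G)$ is positive definite. This
  can be tested in polynomial time, so the problem is in NP.

  We reduce from \textsc{3-Partition}, which is NP-complete even for input in
  unary \citep{GJ}. (A packing problem also underlies the hardness results
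  for second order degree sequences in \citep{EM}.) An instance consists of
  positive integers $B,a_1,\ldots,a_{3k}$ with $B/4<a_i<B/2$ and
  $\sum_ia_i=kB$. It asks whether the $a_i$ can be divided into $k$ parts of
  sum $B$; such parts are necessarily triples. After doubling all numbers we
  may assume $a_i\geq2$. Put
  \[
    r=8B^2,\qquad q=4kr^2+1,\qquad\theta=\sqrt{q^2-1/(8r)}\,.
  \]
  Let $b_1,\ldots,b_{kr}$ consist of the $a_i$, of $k$ copies of $1-B$, and
  of zeros. Then $\sum_ib_i=k$ and $r/2\leq r+b_i\leq2r$.

  Call a partition of $\{1,\ldots,kr\}$ into $k$ sets $I$ of size $r$
  \emph{good} if $\sum_{i\in I}b_i\geq1$ for each $I$. In a good partition
  all these sums equal $1$. Since $a_i\geq2$, each set contains a negative
  term, and hence exactly one. Its $a_i$ therefore sum to $B$. Conversely, a
  solution of the instance extends to a good partition.

  For any partition into $k$ sets of size $r$ we build a tree. Its
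  \emph{root} is adjacent to $q^2-q$ leaves and to $k$ \emph{centers}, one
  for each set $I$. The center of $I$ is adjacent to $r$ \emph{hubs}, one for
  each $i\in I$. Hub $i$ is adjacent to $q^2-r-b_i$ leaves. The degree
  sequence $\pi$ of this tree does not depend on the partition, and its
  length is polynomial in $k$ and $B$.

  Suppose that the partition is good. We show that its tree has spectral
  radius at most $\theta$. Each set $I$ satisfies
  $\sum_{i\in I}b_i^2\leq2B^2$, whence
  \[
    \sum_{i\in I}\frac1{r+b_i}
    =\sum_{i\in I}\Bigl(\frac1r-\frac{b_i}{r^2}
      +\frac{b_i^2}{r^2(r+b_i)}\Bigr)
    \leq1-\frac1{r^2}+\frac{4B^2}{r^3}=1-\frac1{2r^2}\,.
  \]
  We use reciprocal labels on every edge. The label at a leaf is $\theta$.
  The label at hub $i$ towards its center is $(r+b_i-1/(8r))/\theta$. The
  label at the root towards each center is $4r^2/\theta$. Leaves and hubs
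  have load $\theta$, and the root has load $(q^2-1)/\theta\leq\theta$. Since
  $r+b_i-1/(8r)\geq(r+b_i)(1-1/(4r^2))$, the load of a center is at most
  \[
    \theta\,\Bigl(\frac{1-1/(2r^2)}{1-1/(4r^2)}+\frac1{4r^2}\Bigr)
    \leq\theta\,.
  \]
  Thus $\mu(\pi)\leq\theta<q$ by Proposition~\ref{prop:labels}.

  Conversely, let $G\in\Cpi$ satisfy $\lambda(G)<q$. We keep the names of the
  vertices. The root and the hubs have degree at least $q^2-q+1$. If two of
  them were adjacent, $G$ would contain two adjacent vertices with $q^2-q$
  further neighbors each, and this double star has spectral radius $q$. So no
  two of them are adjacent. When $G$ is rooted at the root, the parent of
  every hub must therefore be a center. There are $kr$ hubs, and each of the
  $k$ centers has $r$ children. This defines a partition into sets $I$ of
  size $r$. The indicator vector $g$ of the hubs in one such set satisfies
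  \[
    rq^2>\|A(G)g\|^2=r^2+\sum_{i\in I}(q^2-r-b_i)=rq^2-\sum_{i\in I}b_i\,.
  \]
  Hence the partition is good. This proves NP-completeness.

  Finally, $q-\theta\geq1/(16rq)\geq1/q^2\geq1/n$. So a tree $G\in\Cpi$ with
  $\lambda(G)<\mu(\pi)+1/n$ satisfies $\lambda(G)<q$ if and only if the
  instance has a solution.
\end{proof}


\section{Remarks}
\label{sec:remarks}

Connectedness has little influence on the minimum. By
Proposition~\ref{prop:labels} and Lemma~\ref{lem:connect}, the least spectral
radius of all realizations of $\pi$, connected or not, lies between $\mu-1$
and $\mu$.

The condition in Corollary~\ref{cor:asymptotic}(iii) cannot be dropped. For
large even $\Delta$ let $\pi$ consist of three entries $\Delta$ and $2\Delta$
entries $2$. Give weight $1/2$ to all pairs between the two classes and to a
perfect matching of the second class. This shows
$\Lambda\leq\sqrt{3\Delta/2}+1/2$. On the other hand, in any realization let
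$k(v)$ be the number of neighbors of $v$ of degree $\Delta$. These numbers
are integers with sum $3\Delta$, so
\[
  3\mu^2\geq\sum_vk(v)^2\geq\sum_v\bigl(3k(v)-2\bigr)=5\Delta-6
\]
when the realization is optimal. Thus
$\mu/\Lambda^*\geq\sqrt{10/9}-o(1)$. The weighted graph gives each vertex of
degree $2$ one and a half neighbors of large degree. The patterns in the
proof of Theorem~\ref{thm:scheme} serve to exclude this.

We have not tried to optimize the exponent $19/20$, and the degree of the
polynomial running time in Theorem~\ref{thm:scheme}(b) depends on $\eps$. Two
questions remain open. Can $\mu(\pi)$ be approximated in polynomial time
within an additive constant for all $\pi$? Can it be computed exactly in
polynomial time when $\Delta$ is fixed? The degrees in the proof of
Theorem~\ref{thm:hard} are unbounded, so that theorem does not decide the
second question.


\end{document}
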